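\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}

\begin{document}

\title[Nodal deficiency and the topology of the partition energy]
{Nodal deficiency of arbitrary graph eigenvectors and the global
topology of the partition energy}
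\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenvectors of real symmetric matrices supported on finite connected
graphs are considered. Berkolaiko, Raz and Smilansky showed that if the
$n$'th eigenvalue of a Schr\"odinger operator is simple, and its
eigenvector has $\nu$ nodal domains and no zero component, then $n-\nu$
is the Morse index of a partition energy. We remove both genericity
assumptions, with $\nu$ the number of weak nodal domains, and we make the
conclusion global. The partitions that have the combinatorial type of the
nodal partition and energy below the eigenvalue form a space with the
integral homology of the sphere $S^{n-\nu-1}$, while all higher sublevel
sets are acyclic. The sphere cannot be filled below the eigenvalue even
by partitions of other types. Hence every nodal partition solves a global
min--max problem with $n-\nu$ parameters. The min--max principle is also
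proved for every Dirichlet eigenfunction of a bounded Euclidean domain,
with no assumption on the nodal set.
\end{abstract}

\maketitle

\section{Introduction}

According to Courant's theorem, an eigenfunction belonging to the $n$'th
eigenvalue has at most $n$ nodal domains. On a discrete graph this holds
for every eigenvector, provided that one counts weak nodal domains
\cite{DGLS}. If the eigenvalue is multiple, $n$ may be taken to be its
first position in the spectrum. With $\nu$ the number of domains, the
nodal deficiency
\begin{equation}\label{eq:def}
  d=n-\nu
\end{equation}
is thus a non-negative integer, and one may ask what it counts.

Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT} gave a variational
meaning to the case $d=0$. They assigned to a partition of a planar
domain the largest of the ground state energies of its parts. The
bipartite partitions that minimize this energy $\Lambda$ are exactly the
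nodal partitions with $d=0$. The other nodal partitions were later
identified, in generic situations, as critical points of $\Lambda$ on
the manifold of equipartitions, with Morse index $d$. This was done for
quantum graphs in \cite{BBRS}, for Euclidean domains in \cite{BKS}, and
for discrete graphs by Berkolaiko, Raz and Smilansky \cite{BRS}.

In the continuum, the index formula has since been extended to multiple
eigenvalues and non-bipartite partitions \cite{BCCM}, and to partitions
with corners \cite{BCCKM}. Non-bipartite partitions with $d=0$ were shown
in \cite{Hom} to be minimal within a topological class. On graphs, the
closest work to ours is that of Menzel \cite{Men}, who extended
\cite{BRS} to non-bipartite partitions by means of signed Laplacians and
proved global minimality when $d=0$. Both \cite{BRS} and \cite{Men} treat
simple eigenvalues whose eigenvectors have no zero component. Related
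formulas express the deficiency as a spectral flow \cite{Ham}, and the
number of sign changes of a nowhere vanishing eigenvector, of any
multiplicity, through a form on the cycle space \cite{BBG}.

These results leave two questions open. The first is whether the
partition energy detects the deficiency of an eigenvector with zeros.
The second is whether a positive deficiency has a global meaning, as zero
deficiency does. A Morse index describes only an arbitrarily small
neighborhood of the nodal partition. When $d=1$, for instance, it does
not exclude that the two descending directions are joined by a long path
of partitions of lower energy.

We answer both questions, for every eigenvector of every real symmetric
matrix whose graph is connected. Let $\lambda$ be the eigenvalue. We show
that the second variation of the equipartition energy always has index
$d$. On the whole space of partitions having the combinatorial type of
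the nodal partition, we prove that
\begin{equation}\label{eq:introhom}
  \rH_*\big(\{\Lambda<\lambda\}\big)\cong\rH_*(S^{d-1}),
  \qquad
  \rH_*\big(\{\Lambda<c\}\big)=0\quad\text{for all }c>\lambda .
\end{equation}
Finally, for $d\ge1$ we construct a $d$-dimensional disc $D$ of
equipartitions on which the nodal partition is the unique maximum of
$\Lambda$, and for which
\begin{equation}\label{eq:minmax}
  \lambda=\max_D\Lambda
  =\min_{\partial\gamma=\partial D}\ \max_{\gamma}\Lambda .
\end{equation}
Here $\gamma$ runs over singular $d$-chains mod $2$ of $\nu$-partitions
of \emph{all} combinatorial types. In particular, a nodal partition of
deficiency one is a global mountain pass. These statements form
Theorem~\ref{thm:main}. To our knowledge, \eqref{eq:introhom} and
\eqref{eq:minmax} are new even for generic eigenvectors.

The edge parameters of \cite{BRS} degenerate when a partition boundary
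reaches a vertex. We therefore describe a partition by trial functions
with disjoint supports, as is customary in the continuum \cite{CTV,CL}.
For eigenvectors without zeros this change is not needed:
Theorem~\ref{thm:param} gives all three conclusions for the original
energy of \cite{BRS,Men}, at any multiplicity. The proof of
\eqref{eq:introhom} rests on the fact that the energies of any proper
subset of the domains can be lowered with no topological obstruction.
Formula \eqref{eq:minmax} is a linking theorem in the sense of
\cite{Rab}. The linking is detected by mapping partitions of energy below
$\lambda$ to $\nu$-frames in $\R^{n-1}$. The manifold of such frames has
its first non-trivial reduced homology in degree $n-\nu-1$.

Section~\ref{sec:def} collects definitions and standard topological
facts. Section~\ref{sec:prep} constructs the space of partitions and
establishes the preparatory lemmas. The main theorems are stated and
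proved in Section~\ref{sec:main}, and Section~\ref{sec:domain} carries
\eqref{eq:minmax} over to Euclidean domains.

\section{Definitions and background}\label{sec:def}

Throughout, $G=(\cV,\cE)$ is a finite, simple, connected graph with at
least one edge. Each edge $e=(i,j)$ is given an orientation. Replacing
every edge by a copy of $[0,1]$ produces a metric graph $\Gamma$.

\subsection{The Schr\"odinger Operator}

Let $H$ be a real symmetric matrix indexed by $\cV$ such that, for
$i\ne j$, the entry $H_{ij}$ is non-zero exactly when $i$ and $j$ are
adjacent. For $e=(i,j)$ write
\[
  H_{ij}=-\sigma_e w_e,\qquad w_e>0,\quad \sigma_e=\pm1 .
\]
The diagonal is arbitrary. The operators of \cite{BRS} have
$\sigma\equiv1$.

We fix an eigenvector $f$ of unit norm. Its eigenvalue $\lambda$ has
multiplicity $m$ and eigenspace $E_0$. The eigenvectors with eigenvalues
smaller than $\lambda$ span a space $E_-$, and we define $n$ by
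$\dim E_-=n-1$.

\subsection{Nodal Domains}

Let $\cV_*=\{i: f_i\neq0\}$.

\begin{definition}
Declare $i,j\in\cV_*$ related if they are joined by a walk whose interior
vertices, if any, are zeros of $f$, and along which
$f_if_j\prod_e\sigma_e>0$. The classes $P_1,\dots,P_\nu$ of the
equivalence relation so generated are the \emph{domains} of $f$. We put
$d=n-\nu$.
\end{definition}

For $\sigma\equiv1$ these are the weak nodal domains of \cite{DGLS} with
their zero vertices omitted. For general signs see \cite{Moh,GL}. If $f$
has no zeros they are the usual nodal domains.

A component of $\Gamma\setminus\cV_*$ will be called a \emph{connector}.
It is either a single open edge, or a connected component $Z$ of the
subgraph of zero vertices together with the open edges leaving $Z$. Its
\emph{ends} are the half-edges attaching it to $\cV_*$. A connector whose
ends do not all lie in one domain is an \emph{interface}.

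An interface $L$ touches exactly two domains (compare \cite{GL,Lin}).
This is clear for a single edge, and we then call one of its ends
positive and the other negative. In the remaining case $Z$ contains no
cycle with $\prod\sigma_e=-1$, since otherwise any two ends could be
joined by walks of both signs. Hence there are signs $\epsilon_z$,
$z\in Z$, with $\sigma_{zz'}=\epsilon_z\epsilon_{z'}$ on the edges of
$Z$. Give the end leading from $z\in Z$ to $i\in\cV_*$ the sign of
$\epsilon_z\sigma_{zi}f_i$. Ends of equal sign lead to related vertices.
So the positive ends lie in one domain $P_{k(L)}$, and the negative ends
in another domain $P_{l(L)}$.

Since $G$ is connected, the domains and the interfaces are the vertices
and edges of a connected multigraph.

\subsection{Topological Tools}

We use reduced singular homology, with integer coefficients unless stated
otherwise. By convention $S^{-1}=\emptyset$ and $\rH_{-1}(\emptyset)=\Z$.
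A space is \emph{acyclic} if all its reduced homology vanishes. Three
standard facts are needed.

\smallskip\noindent
(T1) Let $A\subset B$. Suppose that a homotopy $\psi_\theta:B\to B$,
$\theta\ge0$, starts at the identity, preserves $A$, and takes each
compact subset of $B$ into $A$ for large $\theta$. Then the inclusion is
a homology isomorphism, because every relative cycle is homotopic to one
in $A$.

\smallskip\noindent
(T2) Let $1\le\nu\le n-1$, and consider the Stiefel manifold of linearly
independent $\nu$-tuples in $\R^{n-1}$. Fix the first $\nu-1$ vectors,
and let the last one run over a sphere about the origin in a complement
of their span. This sphere is non-zero in
$\rH_{n-\nu-1}(\,\cdot\,;\Z_2)$. For $\nu=n-1$ one uses the sign of the
determinant. For $\nu<n-1$ the manifold is $(n-\nu-2)$-connected, and the
sphere generates $\pi_{n-\nu-1}$, which is $\Z$ or $\Z_2$
\cite[\S25.6]{Ste}. The Hurewicz theorem then applies.

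\smallskip\noindent
(T3) Let $U_1,\dots,U_\nu$ be open subsets of a space, and write
$U_I=\bigcup_{k\in I}U_k$. If $U_I$ is acyclic for every non-empty proper
subset $I\subset\{1,\dots,\nu\}$, then
\[
  \rH_j(U_1\cap\dots\cap U_\nu)\cong
  \rH_{j+\nu-1}(U_1\cup\dots\cup U_\nu).
\]
This is the induction used for the topological Helly theorem. For
non-empty $I\subset\{1,\dots,\nu-1\}$, the Mayer--Vietoris sequence gives
$\rH_j(U_I\cap U_\nu)\cong\rH_{j+1}(U_{I\cup\{\nu\}})$. Thus the $\nu-1$
sets $U_k\cap U_\nu$ again satisfy the hypothesis, and the statement for
them implies the statement for the original sets.

\section{Edge interpolation and the space of partitions}\label{sec:prep}

The construction is motivated by a computation on a single edge
$e=(i,j)$. Take the function on $[0,1]$ that runs affinely from $y_i$ to
the value $0$ at a point $t$, and from there affinely to $\sigma_ey_j$.
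With $\alpha=-(1-t)/t$, its Dirichlet integral is
\begin{equation}\label{eq:edge}
  \frac{y_i^2}{t}+\frac{y_j^2}{1-t}
  =(y_i-\sigma_ey_j)^2
  +\Big[-\alpha y_i^2+2\sigma_ey_iy_j-\frac1\alpha y_j^2\Big].
\end{equation}
The bracket is the rank one perturbation by which an edge is deleted in
\cite{BRS}. A negative parameter $\alpha$ therefore records the position
of a zero inside the edge. This suggests working with functions on
$\Gamma$, as in \cite{Fri}, where a zero is free to cross a vertex.

Let $\cH$ be the Hilbert space whose elements $x$ consist of vertex
values $x_i$ and edge functions $x_e\in W^{1,2}(0,1)$, subject to
$x_e(0)=x_i$ and $x_e(1)=\sigma_ex_j$ for $e=(i,j)$. Its norm is denoted
by $\|\cdot\|_\cH$. The symbols $\langle x,y\rangle=\sum_ix_iy_i$ and
$\|x\|^2=\langle x,x\rangle$ refer to the vertex values only. Define
\[
  a(x,y)=\sum_ew_e\int_0^1x_e'y_e'
  +\sum_i\Big(H_{ii}-\sum_{e\ni i}w_e\Big)x_iy_i,
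  \qquad q_c=a-c\langle\cdot,\cdot\rangle,\qquad q=q_\lambda .
\]
We abbreviate $q(x)=q(x,x)$, and likewise for the other forms.

We identify $\R^\cV$ with the functions that are affine on every edge.
Then
\begin{equation}\label{eq:affine}
  q(h,y)=\langle(H-\lambda)h,y\rangle
  \qquad(h\in\R^\cV,\ y\in\cH),
\end{equation}
and $q$ is positive definite on the functions vanishing at all vertices.
Let $\pi:\cH\to E_-$ be the orthogonal projection of the vector of vertex
values. It follows that
\begin{equation}\label{eq:basic}
\begin{gathered}
  \cH=E_-\oplus\ker\pi\ \text{ is $q$-orthogonal},\qquad
  q<0\text{ on }E_-\setminus\{0\},\qquad q(E_0,\cH)=0,\\
  q\ge0\text{ on }\ker\pi,\text{ with equality exactly on }E_0 .
\end{gathered}
\end{equation}

\begin{definition}\label{def:part}
A \emph{$\nu$-partition} is a tuple $u=(u^1,\dots,u^\nu)\in\cH^\nu$ with
$\|u^k\|\neq0$ for all $k$, and $u^ku^l\equiv0$ for $k\neq l$. The space
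of all $\nu$-partitions is denoted by $\cS_\nu$. The \emph{energy} of $u$
is
\[
  \Lambda(u)=\max_k\frac{a(u^k)}{\|u^k\|^2},
\]
and $u$ is an \emph{equipartition} if the $\nu$ quotients are equal.
\end{definition}

The derivative of a Sobolev function vanishes almost everywhere on its
zero set. Hence the members of a partition are mutually orthogonal, both
for $a$ and for $\langle\cdot,\cdot\rangle$.

We next single out the partitions of the same combinatorial type as the
nodal one. On an interface $L$, multiply each $x_e$ by the sign that
makes its value at each endpoint $z\in Z$ equal to $\epsilon_zx_z$. If
$L$ is a single edge, use the sign that makes $f$ positive at the
positive end. In this way every $x\in\cH$ is read as a continuous
function on $L$, and near each end $f$ has the sign of that end. Values
on an interface will always be read in this way.

Consider the open convex cone
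\[
  \cC=\{x\in\cH:\ x_if_i>0\text{ for all }i\in\cV_*\}.
\]
We split $x\in\cC$ as $x=x^1+\dots+x^\nu$ by the following rule. On
$P_k$, and on the connectors having all their ends in $P_k$, put $x^k=x$.
On an interface $L$ put
\[
  x^{k(L)}=\max(x,0),\qquad x^{l(L)}=\min(x,0).
\]
Everywhere else put $x^k=0$. Taking the positive part is continuous in
$W^{1,2}$, so $x\mapsto(x^1,\dots,x^\nu)$ is an embedding. We use it to
regard $\cC$ as a subset of $\cS_\nu$. The cone and the splitting depend
on $f$ only through its sign pattern. Also, for $\beta_k>0$ the pieces of
$\sum\beta_kx^k$ are $\beta_kx^k$.

We denote the set of equipartitions in $\cC$ by $\cQ$. The \emph{nodal
partition} is $f=(f^1,\dots,f^\nu)$. Since $q(f^k)=q(f,f^k)=0$, it is an
equipartition of energy $\lambda$, and $q$ vanishes identically on
\[
  F=\operatorname{span}(f^1,\dots,f^\nu).
\]

The first lemma is a form of the argument that replaces unique
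continuation in \cite{DGLS}.

\begin{lemma}\label{lem:flux}
For each interface $L$ there is a functional
$\Phi_L(y)=\sum_p\phi_p\,y(p)$, where $p$ runs over a finite non-empty
set of zeros of $f$ in $L$ and all $\phi_p>0$, such that
\begin{equation}\label{eq:flux}
  q\Big(\sum_k\beta_kf^k,\,y\Big)
  =-\sum_L\big(\beta_{k(L)}-\beta_{l(L)}\big)\Phi_L(y)
  \qquad(\beta\in\R^\nu,\ y\in\cH).
\end{equation}
Consequently $F\cap E_0=\R f$.
\end{lemma}

\begin{proof}
The function $g=\sum\beta_kf^k$ is piecewise affine. Integration by parts
writes $q(g,y)$ as a combination of the values of $y$ at the vertices and
at the break points of $g$. The coefficient at a point depends only on
$g$ near that point. It vanishes if $g$ is a multiple of $f$ there,
because $q(f,\cdot)=0$. So only zeros $p$ of $f$ on interfaces
contribute.

At such a point the coefficient is minus the sum of the outgoing slopes
of $g$, weighted by $w_e$. For $f$ this sum is zero. If $\phi_p$ denotes
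the sum of its positive terms, the coefficient for $g$ is therefore
$-(\beta_{k(L)}-\beta_{l(L)})\phi_p$. Entering $L$ from a positive end,
the first zero that we meet has $\phi_p>0$. This proves \eqref{eq:flux}.

If $g\in E_0$, test \eqref{eq:flux} with a function supported in one
interface $L$ and having $\Phi_L(y)\ne0$. This gives
$\beta_{k(L)}=\beta_{l(L)}$. By connectedness all the $\beta_k$ are
equal.
\end{proof}

Introduce the notation
\[
  Y=\pi F,\qquad
  \ell(h)=\big(q(h,f^1),\dots,q(h,f^{\nu-1})\big),\qquad T=\ker\ell .
\]
Since $\sum_kq(h,f^k)=0$, the space $T$ is the $q$-orthogonal complement
of $F$. A subspace is called \emph{negative} if $q$ is negative definite
on it. The \emph{index} of $q$ is the largest dimension of a negative
subspace.

\begin{lemma}\label{lem:inertia}
\begin{enumerate}
\item[(a)] The vectors $\pi f^1,\dots,\pi f^{\nu-1}$ are a basis of $Y$,
the map $\ell:Y\to\R^{\nu-1}$ is an isomorphism, and
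$\dim(E_-\cap T)=d$.
\item[(b)] If $N\subset T$ is negative, then $\pi$ is injective on $N$
and $\pi N\cap Y=0$.
\item[(c)] Let $\cH'\subset\cH$ be a subspace containing $E_-$, $E_0$ and
$F$. The restriction of $q$ to $T\cap\cH'$ has index $d$. Its null space
is $F+E_0$, of dimension $\nu+m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in F$ and $\pi g=0$, then $g\in E_0$ by \eqref{eq:basic}, and so
$g\in\R f$. This gives the basis of $Y$. For $h\in E_-$ we have
$q(h,f^k)=q(h,\pi f^k)$. Hence $E_-\cap T$ is the orthogonal complement
of $Y$ for the definite form $q|_{E_-}$, and (a) follows.

If $h\in N$, $g\in F$ and $\pi(h+g)=0$, then $0\le q(h+g)=q(h)$, so
$h=0$. This proves (b). It also shows that $\dim N\le(n-1)-(\nu-1)=d$,
and $E_-\cap T$ attains this bound.

The space $F+E_0$ lies in the null space. Conversely, suppose that
$h\in T\cap\cH'$ and that $q(h,\cdot)$ vanishes on $T\cap\cH'$. On $\cH'$
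this functional is then a combination of the components of $\ell$, so it
equals $q(g,\cdot)$ for some $g\in F$. The vector $z=h-g$ is
$q$-orthogonal to $\pi z$ and to itself. By \eqref{eq:basic}, $\pi z=0$
and $z\in E_0$.
\end{proof}

The last lemma of this section turns a local descending disc into a
global obstruction. Put
\[
  \cB=\{u\in\cS_\nu:\ \pi u^1,\dots,\pi u^\nu
  \text{ are linearly dependent}\}.
\]

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item[(a)] If $u\in\cB$ then $\Lambda(u)\ge\lambda$. If equality holds,
the span of the $u^k$ contains an eigenvector with eigenvalue $\lambda$.
\item[(b)] Let $N\subset T$ be negative, of dimension $d\ge1$. Let
$\xi\mapsto u(\xi)\in\cS_\nu$ be continuous near $0\in N$, with
$u(0)=(f^1,\dots,f^\nu)$, with $\Lambda(u(\xi))<\lambda$ for $\xi\ne0$,
and with
\[
  \pi\sum_ku^k(\xi)=\pi\xi+o(\|\xi\|_\cH).
\]
Then for small $r>0$ the image of the sphere $\|\xi\|_\cH=r$ is non-zero
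in $\rH_{d-1}(\cS_\nu\setminus\cB;\Z_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\cB$ choose $x=\sum\beta_ku^k$ with $\pi x=0$ and $\|x\|=1$.
Then
\[
  0\le q(x)=\sum_k\beta_k^2\,q(u^k)\le\Lambda(u)-\lambda ,
\]
and (a) follows from \eqref{eq:basic}.

By (a), the sphere in (b) avoids $\cB$. The map
\[
  u\mapsto\Big(\pi u^1,\dots,\pi u^{\nu-1},\ \frac1r\,\pi\sum_ku^k\Big)
\]
sends $\cS_\nu\setminus\cB$ to the Stiefel manifold of $\nu$-frames in
$E_-$. Write $\xi=r\omega$ with $\|\omega\|_\cH=1$. As $r\to0$, the image
of $u(r\omega)$ converges uniformly to
$(\pi f^1,\dots,\pi f^{\nu-1},\pi\omega)$. Lemma~\ref{lem:inertia} gives
$E_-=Y\oplus\pi N$, so the limit is the sphere in (T2). The Stiefel
manifold is open in $E_-^\nu$. Hence for small $r$ the two spheres are
homotopic in it along straight lines, and (b) follows from (T2).
\end{proof}

\section{Critical partitions and sublevel sets -- main theorems and
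proofs}\label{sec:main}

The results are divided into two theorems. The first holds for an
arbitrary eigenvector. The second concerns eigenvectors without zeros and
is expressed in the edge parameters $\alpha$.

By a \emph{tangent vector} to $\cQ$ at $f$ we mean a limit in $\cH$ of
quotients $(x_{(j)}-f)/\varepsilon_j$, where $x_{(j)}\in\cQ$ and
$\varepsilon_j\downarrow0$.

\begin{theorem}\label{thm:main}
Let $f$ be any normalized eigenvector of $H$, with $\nu$ weak nodal
domains. Let its eigenvalue $\lambda$ have multiplicity $m$ and first
position $n$ in the spectrum, and put $d=n-\nu$.
\begin{enumerate}
\item[(i)] The tangent vectors to $\cQ$ at $f$ form the linear space $T$,
and
\begin{equation}\label{eq:second}
  \Lambda(f+h)=\lambda+\frac{q(h)}{\|f+h\|^2}
  \qquad\text{for }f+h\in\cQ .
\end{equation}
The second variation $q|_T$ has index $d$. Modulo the space $F$ of
rescalings of the pieces, its nullity is $m-1$.

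\item[(ii)] The set $\{x\in\cC:\Lambda(x)<\lambda\}$ has the integral
homology of $S^{d-1}$. For every $c>\lambda$, the set
$\{x\in\cC:\Lambda(x)<c\}$ is acyclic.

\item[(iii)] If $d=0$, the nodal partition minimizes $\Lambda$ on
$\cS_\nu$. If $d\ge1$, there is an embedded closed $d$-disc $D$ of
equipartitions, centered at the nodal partition, with $\Lambda<\lambda$
away from the center, such that
\[
  \lambda=\max_D\Lambda
  =\min_{\partial\gamma=\partial D}\ \max_\gamma\Lambda .
\]
The minimum is over all singular $d$-chains mod $2$ in $\cS_\nu$. Every
minimizing chain passes through a partition whose span contains an
eigenvector with eigenvalue $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} Let $x=f+h\in\cC$. Then $q(x)=q(h)$ and
$q(x^k)=q(x,x^k)=q(h,x^k)$. On $\cQ$ the common value of the quotients is
$a(x)/\|x\|^2$, which gives \eqref{eq:second}.

The $\nu$ numbers $q(x^k)-q(x)\|x^k\|^2/\|x\|^2$ add up to zero, and they
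all vanish exactly when $x\in\cQ$. Thus $\cQ$ is defined by the equation
\begin{equation}\label{eq:constraint}
  \ell(h)+\rho(h)=0,\qquad
  \rho_k(h)=q(h,x^k-f^k)-q(h)\frac{\|x^k\|^2}{\|x\|^2}\quad(k<\nu).
\end{equation}
Since the splitting is continuous, $\rho$ is continuous and
$\rho(h)=o(\|h\|_\cH)$. Hence every tangent vector lies in $T$.

Conversely, for small $\xi\in T$ the map
\begin{equation}\label{eq:fixed}
  y\mapsto-(\ell|_Y)^{-1}\rho(\xi+y)
\end{equation}
takes the ball $\|y\|_\cH\le\|\xi\|_\cH$ of the finite dimensional space
$Y$ into itself. By Brouwer's theorem it has a fixed point $y(\xi)$.
Then $f+\xi+y(\xi)\in\cQ$ and $y(\xi)=o(\|\xi\|_\cH)$. So every element
of $T$ is a tangent vector. The index and the nullity are given by
Lemma~\ref{lem:inertia}(c).

\medskip
\emph{Part (iii).} If $d=0$ then $\nu>\dim E_-$. Hence $\cB=\cS_\nu$, and
Lemma~\ref{lem:link}(a) applies.

Let $d\ge1$ and $N=E_-\cap T$. For $h\in E_-$, formula \eqref{eq:affine}
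gives
\[
  q(h,x^k-f^k)=\langle(H-\lambda)h,\,x^k-f^k\rangle .
\]
The vertex values of $x^k$ are Lipschitz functions of $h$. Therefore
$\rho$ has Lipschitz constant $O(r)$ on the ball of radius $r$ in $E_-$.
For small $\xi\in N$, the map \eqref{eq:fixed} is then a uniform
contraction of a fixed small ball in $Y$, so $y(\xi)$ is continuous in
$\xi$.

The map $\xi\mapsto x(\xi)=f+\xi+y(\xi)\in\cQ$ is injective because
$N\cap Y=0$. Since $\xi+y(\xi)\in E_-$, equation \eqref{eq:second} shows
that $\Lambda(x(\xi))<\lambda$ for $\xi\neq0$. Moreover
$\pi x(\xi)=\pi\xi+o(\|\xi\|_\cH)$. Let $D$ be the image of a small closed
ball. By Lemma~\ref{lem:link}(b), every chain with boundary $\partial D$
meets $\cB$. The remaining assertions follow from
Lemma~\ref{lem:link}(a), the minimum being attained by $D$.

\medskip
\emph{Part (ii).} Fix $c\ge\lambda$. The sublevel set is the intersection
of the open sets
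\[
  U_k=\{x\in\cC:\ q_c(x^k)<0\}.
\]
For non-empty $I\subset\{1,\dots,\nu\}$ put $x^I=\sum_{k\in I}x^k$ and
\[
  W_I=\{x\in\cC:\ q_c(x^I)<0\}\subset U_I .
\]
We compute the homology of each $U_I$ in three steps.

\smallskip
\emph{Step 1: the inclusion $W_I\subset U_I$ is a homology isomorphism.}
Let $p_k(x)=\max(-q_c(x^k),0)$. For $k\in I$, multiply $x^k$ by
$(1+\theta p_k(x))^{1/2}$. This homotopy preserves every $U_k$, and it
replaces $q_c(x^I)$ by
\[
  q_c(x^I)-\theta\sum_{k\in I}p_k(x)^2 .
\]
The sum is bounded away from zero on compact subsets of $U_I$, so (T1)
applies.

\smallskip
\emph{Step 2: if $I=\{1,\dots,\nu\}$ and $c=\lambda$, then $W_I$ has the
homology of $S^{n-2}$.} Here $W_I=\cC\cap\{q<0\}$. The homotopy
$x\mapsto x+\theta f$ preserves $q$ and $\cC$, and it eventually takes
any compact subset of $\cH$ into $\cC$. By (T1), $W_I$ has the homology
of $\{q<0\}$. Shrinking the component in $\ker\pi$ is a deformation
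retraction of the latter set onto $E_-\setminus\{0\}$.

\smallskip
\emph{Step 3: if $I$ is proper or $c>\lambda$, then $W_I$ is acyclic.}
We show that $W_I$ is non-empty and that any compact set $K\subset W_I$
can be contracted to a point within $W_I$.

Call a domain $P_k$ \emph{inner} if $k\in I$, and \emph{outer} otherwise.
Call an interface \emph{mixed} if it joins an inner domain to an outer
one. By compactness there is $\delta\in(0,\frac12)$ such that no function
in $K\cup\{f\}$ has a zero at distance $\le\delta$ from $\cV_*$. Let
$\Gamma_\delta$ be the closed $\delta$-neighborhood of the vertices of
the outer domains. Let $b\in\cH$ equal $f$ at these vertices, decay
affinely to $0$ at distance $\delta$ from them, and vanish elsewhere.

Let $\cK$ be the convex cone of all $y\in\cH$ such that:
\begin{itemize}
\item $y_if_i>0$ on the inner domains;
\item $y=0$ on $\Gamma_\delta$ and on the connectors with no end in an
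inner domain;
\item on each mixed interface $L$, we have $y\ge0$ if $k(L)\in I$, and
$y\le0$ if $l(L)\in I$.
\end{itemize}
This cone contains $x^I$ for every $x\in K\cup\{f\}$. For $y\in\cK$ we
have $y+b\in\cC$ and $(y+b)^I=y$. Indeed, on a mixed interface $y$ and
$b$ have opposite signs and $yb=0$, and on the other connectors the
identity is immediate. For the same reason, the homotopy
\[
  x^I+(1-\theta)(x-x^I)+\theta b,\qquad x\in K,\quad 0\le\theta\le1,
\]
stays in $\cC$ and leaves $x^I$ unchanged. It is therefore enough to
contract the compact set $K'=\{x^I:x\in K\}$ within $\cK\cap\{q_c<0\}$.

Apply \eqref{eq:flux} with $\beta$ the indicator of $I$. Only mixed
interfaces contribute, and the sign condition in $\cK$ gives
\begin{equation}\label{eq:sign}
  q_c(f^I,y)=q(f^I,y)-(c-\lambda)\langle f^I,y\rangle\le0
  \qquad\text{for all }y\in\cK .
\end{equation}
In particular $q_c(f^I)\le0$. The inequality \eqref{eq:sign} is strict
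for some $y=v\in\cK$. If $c>\lambda$, take $v=f^I$. If $I$ is proper,
there is a mixed interface $L$. Take $v$ to be $f^I$ plus a narrow bump
of the allowed sign at one of the points occurring in $\Phi_L$. Such a
point is a zero of $f$, so it lies outside $\Gamma_\delta$.

Now move each $y\in K'$ along the three segments
\[
  y\ \longrightarrow\ y+\varepsilon v\ \longrightarrow\
  y+\varepsilon v+Mf^I\ \longrightarrow\ \varepsilon v+Mf^I ,
\]
all of which lie in $\cK$. Choose $\varepsilon>0$ so small that $q_c<0$
on the first segment for all $y\in K'$. On the second, $q_c$ does not
increase, by \eqref{eq:sign}. On the third,
\[
  q_c(\theta y+\varepsilon v+Mf^I)
  \le q_c(\theta y+\varepsilon v)+2M\varepsilon\,q_c(f^I,v),
  \qquad0\le\theta\le1 ,
\]
and this is negative for large $M$, uniformly in $y$ and $\theta$. The
endpoint does not depend on $y$, so we have the required contraction.
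The same estimate with $\theta=0$ shows that
$\varepsilon v+Mf^I+b\in W_I$ even if $K$ is empty.

\smallskip
By Steps 1 and 3, $U_I$ is acyclic for all non-empty proper $I$, so (T3)
applies. If $c>\lambda$, the full union is acyclic too, and hence so is
the intersection. If $c=\lambda$, Steps 1 and 2 give
\[
  \rH_j(U_1\cap\dots\cap U_\nu)\cong\rH_{j+\nu-1}(S^{n-2})
  \cong\rH_j(S^{d-1}).\qedhere
\]
\end{proof}

\begin{remark}
By (ii), both $\lambda$ and $n$ can be read off from the energy on $\cC$.
The eigenvalue is the highest level at which the sublevel set is not
acyclic, and the degree of the homology at that level is $n-\nu-1$. For
$d\ge1$, part (iii) shows that $\partial D$ generates this homology
mod $2$, and that the class survives among all $\nu$-partitions of energy
below $\lambda$.
\end{remark}

\begin{remark}
The zero vertices cannot simply be deleted. Take a star with center $z$
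and leaves $1,2,3$, with $w\equiv\sigma\equiv1$, $H_{33}=\kappa$, and all
other diagonal entries zero. The vector with $f_1=-f_2$ and $f_3=f_z=0$
has $\lambda=0$ and $\nu=2$. One finds $n=2$ for $\kappa\ge0$ and $n=3$
for $\kappa<0$, although the restriction of $H$ to $\cV_*$ does not
involve $\kappa$. Here $T=\{h:h_z=0\}$. For $\kappa<0$ the two descending
directions hand the leaf $3$ to one domain or to the other.

Nor can the weak count be replaced by the strong one. For $\kappa=0$ the
eigenvector with leaf values proportional to $(1,1,-2)$ has three strong
nodal domains, while $n=2$.
\end{remark}

We turn to the parameter dependent Hamiltonian of \cite{BRS}. Fix signs
$s\in\{\pm1\}^\cV$, and let $\cO=\{y\in\R^\cV:s_iy_i>0\text{ for all }i\}$.
Let $\partial\cP$ be the set of edges $e=(i,j)$ with $\sigma_es_is_j<0$.
Deleting them leaves a partition $\cP$ of $G$ into components
$P_1,\dots,P_\nu$. For $\alpha\in\R_-^{\partial\cP}$, where
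$\R_-=(-\infty,0)$, form the matrix $H(\cP;\alpha)$ from $H$ as follows.
For each $e=(i,j)\in\partial\cP$, erase $H_{ij}$ and $H_{ji}$, add
$-w_e\alpha_e$ to $H_{ii}$, and add $-w_e/\alpha_e$ to $H_{jj}$.

The result is block diagonal. By the Perron--Frobenius theorem, applied
after conjugating by $s$, the lowest eigenvalue $\mu_k(\alpha)$ of the
block $P_k$ is simple. Its normalized eigenvector $g^k(\alpha)$ can be
chosen with the signs $s$ on $P_k$, and no other eigenvalue of the block
has an eigenvector with these signs. Set
\[
  \Lambda(\cP;\alpha)=\max_k\mu_k(\alpha),\qquad
  \cQ(\cP)=\{\alpha:\ \mu_1(\alpha)=\dots=\mu_\nu(\alpha)\}.
\]
For $\sigma\equiv1$ these are the objects studied in \cite{BRS}. A
non-bipartite partition is included, as in \cite{Men}, by taking
$s\equiv1$ and $\sigma_e=-1$ exactly on the edges between the components.

We also use the coordinates $t_e=1/(1-\alpha_e)\in(0,1)$. Let
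$B(y,t)\in\cH$ have vertex values $y$, vanish at the point $t_e$ of each
$e\in\partial\cP$, and be affine in between. By \eqref{eq:edge},
\begin{equation}\label{eq:broken}
  a(B(y,t))=\langle H(\cP;\alpha)y,y\rangle
  =\langle Hy,y\rangle
  +\sum_{e\in\partial\cP}\frac{w_e\,y_e(t_e)^2}{t_e(1-t_e)},
\end{equation}
where $y_e(t_e)=(1-t_e)y_i+t_e\sigma_ey_j$. Thus
$\alpha\mapsto(B(g^k(\alpha),t))_{k}$ embeds the parameter space in
$\cS_\nu$ and preserves the energy. In this sense $\cS_\nu$ contains the
parameter spaces of all sign vectors with $\nu$ components.

\begin{theorem}\label{thm:param}
The set $\cQ(\cP)$ is empty or a smooth manifold of dimension
$|\partial\cP|-\nu+1$. The critical points of $\Lambda(\cP;\cdot)$ on it
are the points $\alpha_e=\sigma_ey_j/y_i$, where $y\in\cO$ is an
eigenvector of $H$. Suppose that $\cO$ contains an eigenvector $f$, and
let $\lambda,m,n,d$ be as before.
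\begin{enumerate}
\item[(i)] The critical set is a submanifold diffeomorphic to $\R^{m-1}$.
At each of its points the Hessian has index $d$ and nullity $m-1$.
\item[(ii)] The set
$\{\alpha\in\R_-^{\partial\cP}:\Lambda(\cP;\alpha)<c\}$ has the integral
homology of $S^{d-1}$ for $c=\lambda$, and it is acyclic for $c>\lambda$.
\item[(iii)] If $d\ge1$, the disc $D$ in Theorem~\ref{thm:main}(iii) can
be chosen to be a smooth disc in $\cQ(\cP)$.
\end{enumerate}
\end{theorem}

For $m=1$, the description of the critical points and part (i) are the
results of \cite{BRS,Men}.

\begin{proof}
We begin with the Lagrange multiplier computation of \cite{BRS}. Write
$g=\sum_kg^k$, and let $k(i)$ be the label of the component containing
$i$. By first order perturbation theory, a relation
$\sum\zeta_k\,\mathrm d\mu_k=0$ is equivalent to
\begin{equation}\label{eq:lagr}
  \zeta_{k(i)}\frac{g_i^2}{t_e^2}=\zeta_{k(j)}\frac{g_j^2}{(1-t_e)^2}
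  \qquad\text{for all }e=(i,j)\in\partial\cP .
\end{equation}
By connectedness, the $\zeta_k$ are either all zero or all of one strict
sign. No non-trivial relation has $\sum\zeta_k=0$. So the differentials
of $\mu_k-\mu_1$, $k>1$, are independent, and $\cQ(\cP)$ is a manifold of
the stated dimension.

A point of $\cQ(\cP)$ is critical exactly when \eqref{eq:lagr} has a
solution with $\sum\zeta_k=1$. In that case
$y=\sum\sqrt{\zeta_k}\,g^k\in\cO$ satisfies $y_e(t_e)=0$ on
$\partial\cP$, that is, $\alpha_e=\sigma_ey_j/y_i$. By \eqref{eq:broken},
$Hy=H(\cP;\alpha)y=\Lambda(\cP;\alpha)y$. Conversely, let $y\in\cO$ be a
unit eigenvector and put $\alpha_e=\sigma_ey_j/y_i$. Then
$H(\cP;\alpha)y=Hy$, so the restrictions $y|_k$ of $y$ to the $P_k$ are
ground states with a common energy. Moreover \eqref{eq:lagr} holds with
$\zeta_k=\|y|_k\|^2$.

\medskip
\emph{Part (i).} No two vectors of $\cO$ are orthogonal, so all the
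eigenvectors in $\cO$ belong to $E_0$. The unit vectors of $E_0\cap\cO$
form a manifold diffeomorphic to $\R^{m-1}$. The map $y\mapsto\alpha$ on
it has a smooth left inverse, defined on the whole parameter space: solve
\eqref{eq:lagr} along a spanning tree of the multigraph of components,
normalize $\zeta$, and form $\sum\sqrt{\zeta_k}\,g^k$. Hence this map is
an embedding.

Any unit vector of $E_0\cap\cO$ can play the role of $f$. So it suffices
to compute the Hessian at the point $t^0$ belonging to $f$, where
$\zeta_k=\|f^k\|^2$. Let $\chi_e$ be the tent function on $e$ with its
peak, of height $1$, at $t_e^0$. For $h\in\R^\cV$ and
$\tau\in\R^{\partial\cP}$ put
\[
  z(h,\tau)=h-\sum_{e\in\partial\cP}
  \big(h_e(t_e^0)+\tau_ef_e'\big)\chi_e .
\]
This function has vertex values $h$, and its value at $t_e^0$ is
$-\tau_ef_e'$. The slopes $f_e'$ are non-zero on $\partial\cP$, so $z$ is
an isomorphism onto $\cH'=\R^\cV\oplus\operatorname{span}(\chi_e)$. This
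space contains $F$. Set $\Psi(y,t)=q(B(y,t))$. Since
$q(\chi_e)=w_e/(t_e^0(1-t_e^0))$, expanding \eqref{eq:broken} gives
\begin{equation}\label{eq:taylor}
  \Psi(f+h,t^0+\tau)=q(z(h,\tau))+O\big((\|h\|+|\tau|)^3\big).
\end{equation}
Perturbation theory and integration by parts give, respectively, the two
equalities
\[
  \zeta_k\,\mathrm d\mu_k(\tau)
  =\sum_{e=(i,j)\in\partial\cP}w_e(f_e')^2\tau_e
  \big(\delta_{k,k(j)}-\delta_{k,k(i)}\big)
  =q\big(f^k,z(h,\tau)\big).
\]
At a critical point the tangent space of $\cQ(\cP)$ is
$T_0=\bigcap_k\ker\mathrm d\mu_k$. Thus $z(h,\tau)\in T$ exactly when
$\tau\in T_0$.

Keeping $\zeta$ fixed, let $y(t)=\sum\sqrt{\zeta_k}\,g^k(t)$ and
$J\tau=z(\mathrm dy(\tau),\tau)$. On $\cQ(\cP)$ we have
$\Psi(y(t),t)=\Lambda-\lambda$. By \eqref{eq:taylor}, the Hessian is
therefore the form $2q(J\tau)$ on $T_0$. Next, differentiate the identity
\[
  \tfrac12\nabla_y\Psi(y(t),t)
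  =\sum_k(\mu_k(t)-\lambda)\sqrt{\zeta_k}\,g^k(t)
\]
at $t^0$ in a direction $\tau\in T_0$. The right side has zero
derivative, so \eqref{eq:taylor} yields $q(J\tau,z(h,0))=0$ for all $h$.
We obtain a $q$-orthogonal decomposition
\[
  T\cap\cH'=JT_0\oplus\cD,\qquad\cD=\{z(h,0):h\in\R^\cV\}.
\]
Since $z(h,0)=B(h,t^0)$, the form $q$ on $\cD$ is that of
$H(\cP;\alpha)-\lambda$ at the critical point. It is non-negative, with
nullity $\nu$. By Lemma~\ref{lem:inertia}(c), the Hessian has index $d$
and nullity $m-1$.

\medskip
\emph{Part (iii).} Take a $d$-dimensional subspace $N_0\subset T_0$ on
which the Hessian is negative definite. Take a smooth embedding
$\tau\mapsto t=t^0+\tau+O(|\tau|^2)$ of a small ball of $N_0$ into
$\cQ(\cP)$. The partitions $B(y(t),t)\in\cC$ have energy below $\lambda$
for $\tau\ne0$, and
\[
  \pi B(y(t),t)=\pi J\tau+O(|\tau|^2).
\]
So Lemma~\ref{lem:link} applies with $N=JN_0$. The constant factors
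$\sqrt{\zeta_k}$ in the pieces affect neither $\Lambda$ nor $\cB$.

\medskip
\emph{Part (ii).} Let $c\ge\lambda$. Denote by $y|_I$ the vector equal to
$y$ on the $P_k$ with $k\in I$, and to zero elsewhere. In
$\cO\times(0,1)^{\partial\cP}$ define
\[
  U_k=\{(y,t):q_c(B(y|_k,t))<0\},\qquad
  W_I=\{(y,t):q_c(B(y|_I,t))<0\}.
\]
The set $\bigcap U_k$ projects onto $\{t:\Lambda<c\}$, and
$t\mapsto(y(t),t)$ is a section. For $(y,t)\in\bigcap U_k$ we have
\[
  q_c\big(B(y|_k,t),B(g^k,t)\big)=(\mu_k-c)\langle y|_k,g^k\rangle<0 .
\]
Hence the segment from $(y,t)$ to $(y(t),t)$ stays in $\bigcap U_k$, and
the projection is a homotopy equivalence. Step~1 of the previous proof
shows, without change, that $U_I$ and $W_I$ have the same homology.

By \eqref{eq:edge}, $q_c(B(y|_I,t))$ is convex in $t$. By
\eqref{eq:broken}, its infimum over $t$ is
$\langle(H-c)y|_I,y|_I\rangle$. Indeed, the term of an edge with both
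ends in the support of $y|_I$ vanishes for some $t_e$, and the term of an
edge with one such end tends to zero as $t_e$ approaches the other end.
So the open set $W_I$ projects with convex fibers onto
\[
  W_I'=\{y|_I:\ y\in\cO,\ \langle(H-c)y|_I,y|_I\rangle<0\}.
\]
A partition of unity provides a section, and thus this projection is also
a homotopy equivalence.

If $I=\{1,\dots,\nu\}$ and $c=\lambda$, the argument of Step~2 shows that
$W_I'$ has the homology of $S^{n-2}$. In every other case, for all
$y\in\cO$,
\[
  \langle(H-c)f|_I,\,y|_I\rangle
  =(\lambda-c)\langle f|_I,y|_I\rangle
  +\sum_{\substack{i\sim j\\k(i)\in I,\ k(j)\notin I}}
  w_{ij}\sigma_{ij}y_if_j<0 .
\]
Hence $W_I'$ contains $f|_I$ and is star-shaped about it. An application
of (T3) completes the proof.
\end{proof}

\begin{remark}
Critical sets of positive dimension do occur. Let $H$ be minus the
adjacency matrix of the $4$-cycle. The vectors $(a,b,-a,-b)$ with $a,b>0$
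are eigenvectors with $m=n=\nu=2$, and they give a curve of critical
equipartitions. Thus the simplicity of the eigenvalue, which is part of
the statement in \cite{BRS}, does not follow from criticality.
\end{remark}

\section{The min--max principle in Euclidean domains}\label{sec:domain}

The proof of Theorem~\ref{thm:main}(iii) uses little of the graph
structure. Let $\Omega$ be a bounded connected open set in a Euclidean
space of dimension at least two. Take $\cH=W_0^{1,2}(\Omega)$ and
$a(x,y)=\int\nabla x\cdot\nabla y$, and let $\langle\cdot,\cdot\rangle$
be the $L^2$ product. Define $\cS_\nu$ and $\Lambda$ by
Definition~\ref{def:part}, with $u^ku^l=0$ almost everywhere. For $d=0$
the following statement is the known minimality of Courant sharp
partitions \cite{HHT}.

\begin{theorem}\label{thm:domain}
Let $f$ be any Dirichlet eigenfunction of $-\Delta$ in $\Omega$, with
$\nu$ nodal domains. Let $n$ be the first position of its eigenvalue
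$\lambda$ in the spectrum. Then the conclusions of
Theorem~\ref{thm:main}(iii) hold with $d=n-\nu$.
\end{theorem}

\begin{proof}
Suppose that $x\in\cH$ is smooth in $\Omega$ and that $A$ is a union of
components of $\{x\ne0\}$. Then $x1_A$ is locally Lipschitz with gradient
$1_A\nabla x$, and it is dominated by $|x|$. So it belongs to $\cH$. In
particular the nodal domains $\Omega_k$ define $f^k=f1_{\Omega_k}\in\cH$.
Property \eqref{eq:basic} holds by the spectral theorem, and
$F\cap E_0=\R f$ by analyticity. Lemmas~\ref{lem:inertia} and
\ref{lem:link} therefore hold with the same proofs. It remains to
construct the disc when $d\ge1$.

The singular set $\Sigma=\{f=0,\ \nabla f=0\}$ is covered by countably
many submanifolds of codimension two. We recall the standard argument
(compare \cite{CF}). At a zero of exact order $j\ge2$, some derivative
$\varphi$ of $f$ of order $j-2$ has zero gradient and non-zero Hessian.
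The trace of this Hessian is $-\lambda\varphi=0$, so its rank is at least
two. Two components of $\nabla\varphi$ thus vanish at the point and have
independent differentials there. It follows that the relatively closed
set $\Sigma$ has zero capacity. Hence $C_c^\infty(\Omega\setminus\Sigma)$
is dense in $\cH$ \cite[Chapter 2]{HKM}.

By approximating a basis of $E_-$, we find a negative subspace
$X\subset C_c^\infty(\Omega\setminus\Sigma)$ of dimension $n-1$ on which
$\ell$ is surjective. Write $X=N\oplus Y'$, where $N=X\cap T$ has
dimension $d$. Let $K\subset\Omega\setminus\Sigma$ be a compact set
containing the supports of all the functions in $X$.

We now split $x=f+h$ for small $h\in X$. Each point of $K\cap\{f\ge0\}$
lies in the closure of exactly one positive nodal domain. For the
positive domains, choose disjoint relatively open sets $O_k\subset K$
containing the disjoint compact sets $K\cap\overline{\Omega_k}$. On the
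compact remainder of $K$ we have $f<0$, and so $x<0$ for small $h$. Hence
the disjoint sets
\[
  A_k=(\Omega_k\setminus K)\cup\big(O_k\cap\{x>0\}\big)
\]
have union $\{x>0\}$. They are open. This needs checking only at a point
of $A_k\cap\partial K$. There $h=0$, so the point lies in the open subset
$\Omega_k\cap\{x>0\}$ of $A_k$. Thus $A_k$ is a union of components of
$\{x>0\}$. Put $x^k=x1_{A_k}$, and treat the negative domains in the same
way.

The $x^k$ form a $\nu$-partition with sum $x$. Outside $K$ we have
$x^k=f^k$. On $K$, for a positive domain, $x^k$ and its gradient are
those of $\max(x,0)$ multiplied by the fixed function $1_{O_k}$, and
similarly for a negative one. So $h\mapsto x^k$ is continuous into $\cH$
and Lipschitz into $L^2$. Finally,
$q(h,y)=\langle(-\Delta-\lambda)h,y\rangle$ for $h\in X$.

These are the properties used in solving \eqref{eq:constraint} by the
contraction \eqref{eq:fixed}. Repeating that argument, with $X$ and $Y'$
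in place of $E_-$ and $Y$, we obtain a disc of equipartitions
$f+\xi+y(\xi)$, where $\xi\in N$ and $y(\xi)\in Y'$ is $o(\|\xi\|_\cH)$.
Since $X$ is negative, their energy is below $\lambda$ for $\xi\ne0$.
Lemma~\ref{lem:link} now gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBRS} R.~Band, G.~Berkolaiko, H.~Raz and U.~Smilansky,
The number of nodal domains on quantum graphs as a stability index of
graph partitions, \emph{Comm. Math. Phys.} 311 (2012), 815--838.

\bibitem{BBG} G.~Berkolaiko, J.~C.~Bronski and M.~Goresky,
Cycle intersection form and oscillation of graph eigenfunctions,
arXiv:2507.22200.

\bibitem{BCCKM} G.~Berkolaiko, Y.~Canzani, G.~Cox, P.~Kuchment and
J.~L.~Marzuola, Stability of spectral partitions with corners,
arXiv:2411.02378.

\bibitem{BCCM} G.~Berkolaiko, Y.~Canzani, G.~Cox and J.~L.~Marzuola,
Stability of spectral partitions and the Dirichlet-to-Neumann map,
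arXiv:2201.00773.

\bibitem{Hom} G.~Berkolaiko, Y.~Canzani, G.~Cox and J.~L.~Marzuola,
Homology of spectral minimal partitions, arXiv:2406.04225.

\bibitem{BKS} G.~Berkolaiko, P.~Kuchment and U.~Smilansky,
Critical partitions and nodal deficiency of billiard eigenfunctions,
\emph{Geom. Funct. Anal.} 22 (2012), 1517--1540.

\bibitem{BRS} G.~Berkolaiko, H.~Raz and U.~Smilansky,
Stability of nodal structures in graph eigenfunctions and its relation to
the nodal domain count, \emph{J. Phys. A} 45 (2012), 165203;
arXiv:1110.3802.

\bibitem{CF} L.~A.~Caffarelli and A.~Friedman,
Partial regularity of the zero-set of solutions of linear and superlinear
elliptic equations, \emph{J. Differential Equations} 60 (1985), 420--433.

\bibitem{CL} L.~A.~Caffarelli and F.-H.~Lin,
An optimal partition problem for eigenvalues,
\emph{J. Sci. Comput.} 31 (2007), 5--18.

\bibitem{CTV} M.~Conti, S.~Terracini and G.~Verzini,
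On a class of optimal partition problems related to the Fu\v{c}\'{\i}k
spectrum and to the monotonicity formulae,
\emph{Calc. Var. Partial Differential Equations} 22 (2005), 45--72.

\bibitem{DGLS} E.~B.~Davies, G.~M.~L.~Gladwell, J.~Leydold and
P.~F.~Stadler, Discrete nodal domain theorems,
\emph{Linear Algebra Appl.} 336 (2001), 51--60.

\bibitem{Fri} J.~Friedman,
Some geometric aspects of graphs and their eigenfunctions,
\emph{Duke Math. J.} 69 (1993), 487--525.

\bibitem{GL} C.~Ge and S.~Liu,
Symmetric matrices, signed graphs, and nodal domain theorems,
\emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{Ham} W.~Hamilton,
A graph spectral flow for computing nodal deficiencies, arXiv:2008.10684.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio,
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
Oxford University Press, 1993.

\bibitem{HHT} B.~Helffer, T.~Hoffmann-Ostenhof and S.~Terracini,
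Nodal domains and spectral minimal partitions,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 101--138.

\bibitem{Lin} J.~C.-H.~Lin,
Congruent quotient matrix, nodal domain, and nodal count,
arXiv:2611.00789.

\bibitem{Men} C.~Menzel,
Stability of critical equipartitions of graphs, arXiv:2602.17920.

\bibitem{Moh} A.~Mohammadian,
Graphs and their real eigenvectors,
\emph{Linear Multilinear Algebra} 64 (2016), 136--142.

\bibitem{Rab} P.~H.~Rabinowitz,
\emph{Minimax Methods in Critical Point Theory with Applications to
Differential Equations}, American Mathematical Society, 1986.

\bibitem{Ste} N.~Steenrod,
\emph{The Topology of Fibre Bundles}, Princeton University Press, 1951.

\end{thebibliography}

\end{document}
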